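\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\AS}{\mathcal{A}_{\mathcal{S}}}
\newcommand{\AT}{\mathcal{A}_{\mathcal{T}}}
\newcommand{\os}{\otimes_{\mathrm s}}
\newcommand{\oh}{\otimes_{\mathrm h}}
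\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\cmax}{\mathrm{C}^*_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Unital symmetrisations and Morita equivalence]{Unital symmetrisations and Morita equivalence of operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ and $\T$ be operator systems.
We prove that they are $\Delta$-equivalent exactly when there is an operator bimodule $\E$ such that $\cS$ is bimodule isomorphic to the balanced symmetrisation of $\E$ by $\T$, and $\T$ to that of $\E^*$ by $\cS$.
This removes the ternary, semi-unit and compatibility hypotheses from the factorisation theorem of Eleftherakis, Kakariadis and Todorov.

The proof rests on a classification of the unital symmetrisations: they arise precisely from the complete quotients of finitely generated free modules, and a bimodule with this property on both sides is a ternary ring of operators.

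We also show that the balanced symmetrisation norm is equivalent to the balanced Haagerup norm, with optimal constant $2$.
Finally, we determine the maximal representations of a symmetrisation and, over the scalars, identify its C*-envelope in terms of a free product.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A recurring feature of Morita theory is that an equivalence can be recognised from two isomorphisms alone.
Two unital rings are Morita equivalent once they are isomorphic, as bimodules, to the two balanced tensor products of a pair of bimodules, and no relation between the isomorphisms has to be assumed.
The analytic theory was begun by M. Rieffel \cite{rieffel}, and was carried to nonselfadjoint operator algebras by D. Blecher, P. Muhly and V. Paulsen \cite{bmp} through the balanced Haagerup tensor product.
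Over C*-algebras, an operator bimodule that is invertible for this tensor product is an imprimitivity bimodule \cite{blecher, bmp}, so the inner products need not be assumed either.

For operator systems the relevant relation is $\Delta$-equivalence, due to G. K. Eleftherakis, E. T. A. Kakariadis and I. G. Todorov \cite{ekt1}.
It coincides with the stable isomorphism of A. Connes and W. D. van Suijlekom \cite{cvs}, and has recently been applied to quantum graphs \cite{chkp}.
To express it tensorially, Eleftherakis, Kakariadis and Todorov \cite{ekt} attached to a unital C*-algebra $\A$, an operator $\A$-system $\cS$ and a left operator $\A$-module $\E$ the \emph{symmetrisation} $\E^* \os^{\A} \cS \os^{\A} \E$.
This is a selfadjoint operator space in the sense of W. Werner \cite{werner}, and it is denoted by $\E^* \os^{\A} \E$ when $\cS = \A$.

Their Morita theorem \cite[Theorem E]{ekt} characterises $\cS \sim_\Delta \T$ by a pair of maps
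\begin{equation}\label{eq_ab}
\alpha \colon \E^* \os^{\AT} \T \os^{\AT} \E \to \cS
\qand
\beta \colon \E \os^{\AS} \cS \os^{\AS} \E^* \to \T,
\end{equation}
where $\AS$ and $\AT$ are the multiplier C*-algebras.
It has two forms.
In the first, $\E$ is a ternary ring of operators (TRO) whose left and right C*-algebras are $\AT$ and $\AS$, and $\alpha$, $\beta$ are bimodule isomorphisms extending its inner products.
In the second, $\E$ is non-degenerate and $\alpha$, $\beta$ are unital and completely positive.
Both forms ask for semi-units on the two sides of $\E$.
Both also require $(\alpha,\beta)$ to be \emph{compatible}, that is, to satisfy the associativity laws of a Morita context (Definition \ref{d_comp}).

\medskip

Our main result is that the two isomorphisms suffice by themselves, and that one of them can be replaced by a condition on $\E$ alone.
Isomorphisms of selfadjoint operator spaces, written $\simeq$, are completely isometric complete order isomorphisms.

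\medskip
\noindent
{\bf Theorem A.} \emph{(Theorem \ref{t_morita})
For operator systems $\cS$ and $\T$, the following are equivalent:
\begin{enumerate}
\item $\cS \sim_\Delta \T$;
\item there is an operator $\AT$-$\AS$-bimodule $\E$ such that
\[
\E^* \os^{\AT} \T \os^{\AT} \E \simeq \cS
\qand
\E \os^{\AS} \cS \os^{\AS} \E^* \simeq \T
\]
as bimodules over $\AS$ and $\AT$, respectively;
\item there are a unital C*-subalgebra $\A \subseteq \AT$, a unital C*-algebra $\B$ and an operator $\A$-$\B$-bimodule $\E$, faithful over $\A$, such that $\E^* \os^{\A} \T \os^{\A} \E \simeq \cS$ and $\E \os^{\B} \E^*$ is an operator system;
\item there is an operator $\AT$-$\AS$-bimodule $\E$ admitting a compatible pair.
\end{enumerate}
Every $\E$ as in (ii) or (iv) is a TRO with $[\E\E^*] \simeq \AT$ and $[\E^*\E] \simeq \AS$, and every compatible pair consists of bimodule isomorphisms.}
\medskip

Thus the two forms of \cite[Theorem E]{ekt} hold for exactly the same data $(\E,\alpha,\beta)$.
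Isomorphisms as in (ii) need not be compatible, and neither side condition in (iii) can be omitted (Example \ref{e_sharp}).

The key to Theorem A is to understand when a symmetrisation is an operator system.
For $\A = \cS = \bb C$, a criterion in terms of representations and several negative examples were given in \cite[Subsection 4.6]{ekt}.
We obtain an intrinsic answer for all $\A$ and $\cS$.
Here and below we assume that $\A \subseteq \cS$, which is no restriction (Subsection \ref{ss_sym}).

\medskip
\noindent
{\bf Theorem B.} \emph{(Theorem \ref{t_unital})
Let $\E \neq 0$.
Then $\E^* \os^{\A} \cS \os^{\A} \E$ is an operator system if and only if $\E$ is a complete quotient of the row module $R_n(\A)$ for some $n \in \bb N$.
In this case it is isomorphic to $[q M_n(\cS) q]$ for a projection $q \in M_n(\A^{**})$ that does not depend on $\cS$.
In particular, $\E^* \os \cS \os \E$ is an operator system if and only if $\E$ is a finite dimensional row Hilbert space.}
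\medskip

The modules in Theorem B need not be TRO's.
They include the quotients $\A/\cl L$ by closed left ideals, for which $q\A q$ is the operator system $\A/(\cl L + \cl L^*)$ studied by E. Kirchberg \cite{kirchberg}.
A ternary product appears once unitality is imposed on both sides.

\medskip
\noindent
{\bf Theorem C.} \emph{(Theorem \ref{t_rigid})
Let $\E \neq 0$ be an operator $\A$-$\B$-bimodule.
Then $\E^* \os^{\A} \E$ and $\E \os^{\B} \E^*$ are both operator systems if and only if $\E$ is an imprimitivity bimodule between a quotient of $\A$ and a quotient of $\B$.}
\medskip

The closest earlier results are those of \cite{blecher, bmp} recalled above.
In contrast with them, Theorem C does not presuppose any map from a tensor product into $\A$ or $\B$.

For Theorem A(ii) to make sense, the outer module actions must pass to the balanced symmetrisation.
This was shown in \cite[Theorem 7.1.13]{ekt} under an invariance hypothesis.
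The next estimate makes that hypothesis automatic (Corollary \ref{c_bimod}).

\medskip
\noindent
{\bf Theorem D.} \emph{(Theorem \ref{t_norm})
At every matrix level, the balanced symmetrisation and Haagerup seminorms satisfy $\frac12 \|\cdot\|_{\mathrm h \A} \leq \|\cdot\|_{\mathrm s \A} \leq \|\cdot\|_{\mathrm h \A}$, and the constant $\frac12$ is optimal.}
\medskip

A lower bound was previously available for $\A = \bb C$, with constant $\frac14$ \cite[Lemma 4.3.1]{ekt}.
The same factor $2$ occurs for the numerical radius Haagerup norm of T. Itoh and M. Nagisa \cite{in}.

Our last result addresses the C*-envelope of the symmetrisation, whose identification was left open in \cite[Section 1]{ekt}.
For arbitrary $\A$, Theorem \ref{t_max} determines the maximal representations, and hence the envelope.
For $\A = \bb C$ the contributions of $\E$ and $\cS$ can be separated.
In Subsection \ref{ss_free} we attach to $\E$ a unital C*-algebra $\cl L_\E$, generated by the values of a positive sesquilinear form $\ell$ on $\E$.

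\medskip
\noindent
{\bf Theorem E.} \emph{(Theorem \ref{t_env} and Corollary \ref{c_env})
Let $\E \neq 0$, let $\F = \cl L_\E * \cenv(\cS)$ be the unital full free product, and let $\cl Z$ be the Hilbert $\F$-module obtained from $\E^* \odot \F$ and $\ell$.
Then $\cenv(\E^* \os \cS \os \E)$ is the C*-algebra generated by the rank one operators $|y^* \otimes s\rangle\langle x^* \otimes 1|$ on $\cl Z$, for $x,y \in \E$ and $s \in \cS$.
If $\E$ is concretely represented and densely spanned by the entries of coisometric rows, then this algebra is Morita equivalent to $\cmax([\E\E^*]) * \cenv(\cS)$.}
\medskip

The last assertion covers unital C*-algebras, the rectangular matrix spaces, and all spaces spanned by unitaries.
Outside the class that it describes we do not have a closed formula for $\cl L_\E$.
Free product formulae for other C*-envelopes were obtained, under additional hypotheses, by B. Duncan \cite{duncan} and A. Chatzinikolaou \cite{chatz}.

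\medskip

The paper is arranged as follows.
Section \ref{s_prel} fixes notation and lists the results that we quote.
Section \ref{s_norm} compares the two norms.
Theorems B and C are proved in Section \ref{s_unital}, and the C*-envelope is treated in Section \ref{s_env}.
Section \ref{s_morita}, which does not use Section \ref{s_env}, contains the Morita theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s_prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we set our conventions and record the facts about symmetrisations and envelopes on which the proofs rely.

\subsection{Operator modules}

Our general references are \cite{blm, Pa}.
Operator spaces and operator systems are complete, and module actions are unital.
The closed linear span of a set $X$ is $[X]$.
We put $R_n(\E) = M_{1,n}(\E)$ and $C_n(\E) = M_{n,1}(\E)$, and we denote a linear map and its matrix amplifications by the same symbol.
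A \emph{complete quotient map} takes the open unit ball onto the open unit ball at every matrix level.
The abbreviations c.c., c.c.p.\ and u.c.p.\ stand for completely contractive, completely contractive and completely positive, and unital completely positive.

By the Christensen--Effros--Sinclair Theorem \cite[Theorem 3.3.1]{blm}, a left operator $\A$-module embeds completely isometrically in a unital C*-algebra $\cl D$, in such a way that $\A$ acts through a unital $*$-homomorphism into $\cl D$.
The module $\E$ is \emph{faithful} if $a\E = 0$ forces $a = 0$.
The adjoint $\E^*$ of an operator $\A$-$\B$-bimodule is an operator $\B$-$\A$-bimodule, with $b x^* a = (a^* x b^*)^*$.

\subsection{The symmetrisation}\label{ss_sym}

An operator $\A$-system $\cS$ is an operator subsystem of a unital C*-algebra $\cl C$ in which $a \mapsto a \cdot 1_\cS$ is a $*$-homomorphism implementing the actions \cite[Theorem 15.12]{Pa}.
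Let $\cl I$ be its kernel.
A balanced trilinear map on $\E^* \times \cS \times \E$ vanishes when either outer variable comes from $\cl I \E$.
Passing to $\A/\cl I$ and $\E/[\cl I\E]$ therefore changes neither the symmetrisation nor the balanced Haagerup tensor product.
Accordingly, we assume throughout that
\[
\A \subseteq \cS \subseteq \cl C.
\]

A \emph{covariant pair} $(\phi,\psi)$ consists of a u.c.p.\ map $\psi \colon \cS \to \B(K)$ that is multiplicative on $\A$, and a c.c.\ map $\phi \colon \E \to \B(H,K)$ with $\phi(ax) = \psi(a)\phi(x)$.
It is \emph{minimal} if $K = [\phi(\E)H]$.
By Arveson's Extension Theorem and the theory of multiplicative domains, $\psi$ is an $\A$-bimodule map, and every unital $*$-representation of $\A$ extends to such a $\psi$.
We set
\[
\theta_{\phi,\psi}(y^* \otimes s \otimes x) = \phi(y)^* \psi(s) \phi(x).
\]
Covariant pairs are $\A$-admissible in the terminology of \cite{ekt}.
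Conversely, an $\A$-admissible pair becomes a minimal covariant pair after compression to $[\phi(\E)H]$.

We abbreviate $\E^* \os^\A \cS \os^\A \E$ to $\Sigma(\E,\cS)$.
The symbol $y^* \odot s \odot x$ denotes the matrix product with entries multiplied tensorially, and $y^* \odot x$ stands for $y^* \odot 1 \odot x$.
The elementary tensors span a dense subspace of $\Sigma(\E,\cS)$, and the following hold by \cite[Subsection 7.1]{ekt}.
\begin{itemize}
\item[(S1)] The norm of $u \in M_n(\Sigma(\E,\cS))$ is the supremum of $\|\theta_{\phi,\psi}(u)\|$ over all covariant pairs, and $u \geq 0$ if and only if $\theta_{\phi,\psi}(u) \geq 0$ for all of them.
\item[(S2)] Every c.c.p.\ map $\Sigma(\E,\cS) \to \B(H)$ is $\theta_{\phi,\psi}$ for a minimal covariant pair.
\item[(S3)] The cone $M_n(\Sigma(\E,\cS))^+$ is the closure of the set of all $x^* \odot s \odot x$ with $x \in M_{k,n}(\E)$, $s \in M_k(\cS)^+$ and $k \in \bb N$.
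\end{itemize}
As in \cite{ekt}, saying that a selfadjoint operator space \emph{is an operator system} means that it is isomorphic to one, so both the norms and the cones must match.
The unit is then the largest positive contraction, and hence isomorphisms preserve it.

\begin{lemma}\label{l_basic}
Let $\Sigma_0 = [\E^* \otimes 1 \otimes \E] \subseteq \Sigma(\E,\cS)$.
\begin{enumerate}
\item $\|x^* \odot x\| = \|x\|^2$ for every matrix $x$ over $\E$.
\item Each positive element of $\Sigma_0$ is a limit of elements $x^* \odot x$, with $x$ a finite column over $\E$.
\item Two bounded positive functionals on $\Sigma(\E,\cS)$ that agree on $\Sigma_0$ have the same norm.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a covariant pair with $\phi$ completely isometric, so (i) follows from (S1).

The covariant pairs for $(\E,\A)$ are exactly the restrictions of those for $(\E,\cS)$.
Hence $\Sigma_0 \simeq \Sigma(\E,\A)$ by (S1).
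Now (ii) follows from (S3), since $x^* \odot a \odot x = (a^{1/2}x)^* \odot (a^{1/2}x)$ for $a \in M_k(\A)^+$.

A positive functional $f$ of norm one is c.c.p., so $f = \theta_{\phi,\psi}$ by (S2).
Rescaling $\phi$ in (S1) gives $1 \leq \|\phi\|_{\rm cb}^2$.
Since $\|\phi(x)\|^2 = \|f(x^* \odot x)\|$, we obtain
\[
\|f\| = \sup\{ \|f(x^* \odot x)\| : x \in M_n(\E),\ \|x\| \leq 1,\ n \in \bb N \}.
\]
By homogeneity this holds for all bounded positive functionals, which proves (iii).
\end{proof}

\subsection{Envelopes}\label{ss_envelopes}

Let $\M$ be the ternary envelope of $\E$.
For every complete isometry $j$ of $\E$ into some $\B(H,K)$, there is a ternary morphism from the TRO generated by $j(\E)$ onto $\M$ that sends $j(x)$ to $x$ \cite[Section 8.3]{blm}.
Suppose that $\E$ is an operator $\A$-$\B$-bimodule.
The two actions are then implemented by $*$-homomorphisms into the diagonal corners of the injective envelope of the Paulsen system, and $\M$ sits in its off-diagonal corner \cite[Proposition 4.5.8 and Theorem 4.6.2]{blm}.
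By representing this C*-algebra and restricting to the essential subspaces, we obtain
\begin{equation}\label{eq_real}
\E \subseteq \M \subseteq \B(H,K), \qquad K = [\E H], \qquad H = [\E^* K],
\end{equation}
and unital $*$-representations $\pi$ of $\A$ on $K$ and $\sigma$ of $\B$ on $H$ with $axb = \pi(a)x\sigma(b)$.

A c.c.p.\ map $\theta \colon \cl X \to \B(H)$ on a selfadjoint operator space is \emph{maximal} if $H$ reduces every c.c.p.\ map on a larger Hilbert space whose compression to $H$ is $\theta$.
For u.c.p.\ maps on an operator system one uses u.c.p.\ dilations.
The c.c.p.\ maps on $\cl X$ are the restrictions of the u.c.p.\ maps on its unitisation $\cl X^\#$, and $\cenv(\cl X)$ is the C*-algebra generated by $\cl X$ in $\cenv(\cl X^\#)$ \cite{cvs, kkm, werner}.

Maximal u.c.p.\ maps are stable under direct sums and extend to representations of the C*-envelope, and some faithful representation arises in this way \cite{arveson, dm}.
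Consequently, the norm in $\cenv(\cl X)$ of a polynomial in elements of $\cl X$, without constant term, is the supremum of its norms under the maximal c.c.p.\ maps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the Haagerup norm}\label{s_norm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we realise the balanced Haagerup tensor product in an off-diagonal corner of a covariant pair, and deduce that symmetrisations inherit outer module actions.

\subsection{The optimal constant}

\begin{theorem}\label{t_norm}
For every $u \in M_n(\E^* \odot^\A \cS \odot^\A \E)$ we have
\[
\tfrac12 \|u\|_{\mathrm h \A} \leq \|u\|_{\mathrm s \A} \leq \|u\|_{\mathrm h \A}.
\]
The constant $\frac12$ is optimal, already for $\A = \cS = \bb C$ and $n = 1$.
\end{theorem}

\begin{proof}
The upper bound is \cite[Lemma 7.1.2]{ekt}.
The Haagerup tensor product over a C*-algebra preserves completely isometric inclusions of submodules \cite[Theorem 3.6.5]{blm}.
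We may therefore compute $\|u\|_{\mathrm h \A}$ by means of a complete isometry $\Theta \colon \E^* \oh^\A \cl C \oh^\A \E \to \B(H)$.
The factorisation theorems for c.c.\ multilinear and linear maps \cite[Theorems 1.5.7 and 1.2.8]{blm} give
\[
\Theta(y^* \otimes c \otimes x) = \phi_1(y)^* \rho(c) \phi_2(x),
\]
where $\rho$ is a unital $*$-representation of $\cl C$ on a Hilbert space $K$ and $\phi_1,\phi_2$ are c.c.

Compress all three maps to the reducing subspace $[\rho(\cl C)\phi_2(\E)H]$, and then compress the resulting maps to $[\rho(\cl C)\phi_1(\E)H]$.
This leaves $\Theta$ unchanged and makes both spans equal to $K$.
Since $\Theta$ is balanced,
\[
\phi_1(y)^* \rho(c) \big( \phi_2(ax) - \rho(a)\phi_2(x) \big) = 0
\]
for all $y \in \E$ and $c \in \cl C$.
Hence $\phi_2$ is a module map, and by the same argument so is $\phi_1$.

The row $\phi = 2^{-1/2}[\phi_1 \ \ \phi_2]$ is c.c., so $(\phi,\rho|_\cS)$ is a covariant pair.
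The $(1,2)$-corner of the associated map is $\frac12\Theta$, and the lower bound follows.

For optimality, let $\E$ be the column space $C_2$ with basis $e_1,e_2$, so that $\|e_1^* \otimes e_2\|_{\mathrm h} = 1$.
The row $[e_1 \ \ e_2]$ has norm one.
If $\phi$ is c.c., the matrix $D = (\phi(e_i)^*\phi(e_j))_{i,j}$ thus satisfies $0 \leq D \leq I$, and so $\|\phi(e_1)^*\phi(e_2)\| \leq \|D - \frac12 I\| \leq \frac12$.
\end{proof}

\subsection{Outer actions}

\begin{corollary}\label{c_bimod}
The kernel $\cl J$ of the canonical map $\E^* \os \cS \os \E \to \Sigma(\E,\cS)$ is the closed span of the balancing relations.
If $\E$ is an operator $\A$-$\B$-bimodule, then $\Sigma(\E,\cS)$ is a selfadjoint operator $\B$-space in the sense of \cite{ekt}, with
\[
b_1 (y^* \otimes s \otimes x) b_2 = b_1 y^* \otimes s \otimes x b_2.
\]
\end{corollary}

\begin{proof}
Theorem \ref{t_norm}, applied over $\bb C$ and over $\A$, identifies $\cl J$ with the kernel of the corresponding map between Haagerup tensor products.
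This proves the first claim, and shows that $\B \cl J \subseteq \cl J$.
By \cite[Corollary 7.1.7 and Theorem 7.1.13]{ekt}, that inclusion implies the second claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unital symmetrisations}\label{s_unital}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first turn inequalities in $\Sigma(\E,\cS)$ into factorisations in $\E$.
Applied to a unit, this produces a finite generating set that controls all the matrix norms of $\E$.

\subsection{Majorisation and factorisation}

The next lemma is a module version of the lemma of R. G. Douglas \cite{douglas}.
It is close in spirit to the separation theorems for C*-convex sets of B. Magajna \cite{magajna}.

\begin{lemma}\label{l_douglas}
Let $x \in M_{n,m}(\E)$ and $y \in M_{k,m}(\E)$ satisfy $y^* \odot y \leq x^* \odot x$ in $M_m(\Sigma(\E,\cS))$.
Then $y$ lies in the norm closure of $\{ax : a \in M_{k,n}(\A),\ \|a\| \leq 1\}$.
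\end{lemma}

\begin{proof}
Embed $\E$ in a unital C*-algebra $\cl D$, with $\A$ acting through $\pi \colon \A \to \cl D$.
Let $\cl D$ act on $H$ in its universal representation.
For $t_1,\dots,t_r \in \pi(\A)'$, the map
\[
\phi \colon \E \to \B(H^r,H); \quad z \mapsto [t_1 z \ \cdots \ t_r z]
\]
is a completely bounded module map.
A positive multiple of it forms a covariant pair with any u.c.p.\ extension of $\pi$.
Hence $\phi(y)^*\phi(y) \leq \phi(x)^*\phi(x)$, that is,
\[
\Big\| \sum_{i=1}^r (I_k \otimes t_i) y \xi_i \Big\| \leq \Big\| \sum_{i=1}^r (I_n \otimes t_i) x \xi_i \Big\|, \qquad \xi_1,\dots,\xi_r \in H^m.
\]
So there is a contraction $c \colon H^n \to H^k$ that sends $(I_n \otimes t)x\xi$ to $(I_k \otimes t)y\xi$ for all $t \in \pi(\A)'$ and $\xi \in H^m$, and vanishes on the orthogonal complement of these vectors.
Their closed span reduces $I_n \otimes \pi(\A)'$, so $c$ intertwines $I_n \otimes t$ and $I_k \otimes t$.
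Thus $c \in M_{k,n}(\pi(\A)'')$ and $cx = y$.

By Kaplansky's Density Theorem, there are contractions $a_\lambda \in M_{k,n}(\A)$ with $a_\lambda x \to y$ ultraweakly.
As the representation is universal, the convergence is weak in $M_{k,m}(\E)$.
The set in the statement is convex, so its weak and norm closures agree.
\end{proof}

\subsection{Frames}

We borrow a term from the theory of Hilbert C*-modules.

\begin{definition}
A \emph{frame} for a left operator $\A$-module $\E$ is a column $w \in C_n(\E)$ such that
\[
Q_w \colon R_n(\A) \to \E; \quad a \mapsto aw = \sum_{i=1}^n a_i w_i
\]
is a complete quotient map.
\end{definition}

Every module map $R_n(\A) \to \E$ is of the form $Q_w$.
The amplification of $Q_w$ to $k \times m$ matrices is $a \mapsto a(I_m \otimes w)$, for $a \in M_{k,mn}(\A)$.

Let $\cl C$ act on $L$ in its universal representation, so that $\cl C'' = \cl C^{**}$ and $\A'' = \A^{**}$.
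The \emph{support} of a frame $w$ is the projection $q \in M_n(\A^{**})$ onto
\[
\{ \xi \in L^n : a\xi = 0 \text{ for all } a \in \ker Q_w \}.
\]
Equivalently, $1 - q$ is the supremum in $M_n(\A^{**})$ of the support projections of the elements $a^*a$, $a \in \ker Q_w$.
In particular $q$ does not depend on $\cS$.

\begin{theorem}\label{t_unital}
For a non-zero left operator $\A$-module $\E$, the following are equivalent:
\begin{enumerate}
\item $\E^* \os^\A \cS \os^\A \E$ is an operator system;
\item $\E^* \os^\A \E$ is an operator system;
\item $\E$ has a frame.
\end{enumerate}
If $w \in C_n(\E)$ is a frame with support $q$, then $w^* \odot w$ is the unit, and
\[
\E^* \os^\A \cS \os^\A \E \simeq [q M_n(\cS) q] \quad \text{via} \quad w^* \odot s \odot w \mapsto qsq.
\]
Moreover, there is a completely isometric representation $j$ of $\E$ for which $j(w)$ is an isometry.
\end{theorem}

\begin{proof}
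Item (ii) is the case $\cS = \A$ of item (i), so it is enough to compare (i) with (iii).

\smallskip
\noindent
[(i)$\Rightarrow$(iii)]:
Let $e$ be the unit.
We first claim that $e \in \Sigma_0$.
Let $g$ be a bounded hermitian functional that vanishes on $\Sigma_0$.
On an operator system we can write $g = f_1 - f_2$ with $f_1,f_2$ positive.
Lemma \ref{l_basic}(iii) gives
\[
f_1(e) = \|f_1\| = \|f_2\| = f_2(e),
\]
so $g(e) = 0$.
Since $\Sigma_0$ is closed and selfadjoint, the Hahn--Banach Theorem yields the claim.

Next we write $e$ exactly as a finite sum.
By Lemma \ref{l_basic}(ii), there is $x \in C_n(\E)$ with $\|x^* \odot x - e\| \leq \frac12$, whence $e \leq 2\, x^* \odot x$.
Consider the bounded map
\[
\Gamma \colon M_n(\A) \to \Sigma_0; \quad a \mapsto x^* \odot a \odot x.
\]
Let $u \in \Sigma_0$ with $0 \leq u \leq e$.
By Lemma \ref{l_basic}, $u$ is a limit of elements $y^* \odot y$, with $y$ a contractive column.
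Each such $y$ satisfies $y^* \odot y \leq e \leq 2\, x^* \odot x$.
By Lemma \ref{l_douglas}, it is a limit of columns $bx$ with $\|b\|^2 \leq 2$.
Since $(bx)^* \odot (bx) = \Gamma(b^*b)$, we conclude that
\begin{equation}\label{eq_dense}
\{u \in \Sigma_0 : 0 \leq u \leq e\} \subseteq \overline{\{\Gamma(a) : 0 \leq a \leq 2\}}.
\end{equation}

Put $u_0 = e$.
Suppose that $u_k \in \Sigma_0$ is hermitian with $\|u_k - e\| \leq \frac12$, so that $0 \leq u_k - \frac12 e \leq e$.
By \eqref{eq_dense}, we can choose $0 \leq a_k \leq 2$ with $\|u_k - \frac12 e - \Gamma(a_k)\| \leq \frac14$.
Then $u_{k+1} = 2(u_k - \Gamma(a_k))$ again satisfies $\|u_{k+1} - e\| \leq \frac12$.
By induction,
\[
e = \sum_{i=0}^{k-1} 2^{-i}\,\Gamma(a_i) + 2^{-k}u_k, \qquad k \in \bb N.
\]
Thus $e = \Gamma(a)$ for $a = \sum_{i \geq 0} 2^{-i}a_i \geq 0$.
With $w = a^{1/2}x$ we have $e = w^* \odot w$.

Now $\|w\| = 1$, so $Q_w$ is c.c.
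If $y \in M_m(\E)$ is a contraction, then
\[
y^* \odot y \leq I_m \otimes e = (I_m \otimes w)^* \odot (I_m \otimes w).
\]
By Lemma \ref{l_douglas}, each amplification of $Q_w$ maps the closed unit ball onto a dense subset of the closed unit ball.
Its domain is complete, so successive approximation shows that it maps the open ball onto the open ball.
Hence $w$ is a frame.

\smallskip
\noindent
[(iii)$\Rightarrow$(i)]:
Let $w$ be a frame with support $q$.
The c.c.\ module map $a \mapsto a|_{qL^n}$ on $R_n(\A)$ vanishes on $\ker Q_w$.
It therefore induces a c.c.\ module map
\[
j \colon \E \to \B(qL^n, L); \quad aw \mapsto a|_{qL^n},
\]
and $j(w)$ is the inclusion of $qL^n$ in $L^n$.
Together with the inclusion $\cS \subseteq \B(L)$, the map $j$ forms a covariant pair.
The associated c.c.p.\ map $\Theta$ satisfies $\Theta(w^* \odot s \odot w) = qsq$ for $s \in M_n(\cS)$.
The elements $w^* \odot s \odot w$ form a dense subspace of $\Sigma(\E,\cS)$, because
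\[
(bw)^* \otimes s \otimes (aw) = w^* \odot b^*sa \odot w, \qquad a,b \in R_n(\A),\ s \in \cS.
\]

We show that every $\theta_{\phi,\psi}$ factors through $\Theta$.
Extend $\psi$ to a normal u.c.p.\ map $\widetilde\psi$ on $\cl C^{**}$.
Its multiplicative domain is weak* closed, so it contains $\A^{**}$.
Normal $*$-homomorphisms preserve support projections and suprema, so $\widetilde\psi(q)$ is the projection onto the common kernel of the operators $\psi(a)$, $a \in \ker Q_w$.

The contraction $W = \phi(w)$ satisfies $\psi(a)W = \phi(aw) = 0$ for these $a$, and hence $\widetilde\psi(q)W = W$.
Therefore
\[
\theta_{\phi,\psi}(w^* \odot s \odot w) = W^*\psi(s)W = W^*\widetilde\psi(qsq)W.
\]
By density, $\theta_{\phi,\psi}$ is the composition of $\Theta$ with a c.c.p.\ map on $qM_n(\cl C^{**})q$.

It follows from (S1) that $\Theta$ is an isomorphism onto $[qM_n(\cS)q]$.
This space is an operator system with unit $q = \Theta(w^* \odot w)$.
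Finally, $\|j(x)\|^2 = \|\Theta(x^* \odot x)\| = \|x\|^2$ for every matrix $x$ over $\E$.
\end{proof}

\begin{corollary}
Let $\E \neq 0$ be an operator space and $\cS$ be an operator system.
Then $\E^* \os \cS \os \E$ is an operator system if and only if $\E$ is completely isometric to $R_n$ for some $n$, and in that case it is isomorphic to $M_n(\cS)$.
\end{corollary}

\begin{proof}
A quotient of a row Hilbert space is a row Hilbert space, and the standard basis of $R_n$ is a frame with support $I_n$.
\end{proof}

\begin{remark}
The constant net $(w,w)$ is a semi-unit for the pair that defines $\Theta$.
Hence a non-zero $\E$ is $\A$-balanced $\cS$-semi-unital, in the sense of \cite{ekt}, if and only if $\Sigma(\E,\cS)$ is an operator system.
In particular, this condition does not depend on $\cS$.
\end{remark}

\subsection{Frames on both sides}

\begin{theorem}\label{t_rigid}
For a non-zero operator $\A$-$\B$-bimodule $\E$, the following are equivalent:
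\begin{enumerate}
\item $\E^* \os^\A \E$ and $\E \os^\B \E^*$ are operator systems;
\item $\E$ can be realised as a TRO in some $\B(H,K)$, with the actions given by unital $*$-representations $\pi$ and $\sigma$ such that $\pi(\A) = [\E\E^*]$ and $\sigma(\B) = [\E^*\E]$.
\end{enumerate}
The realisation can be chosen so that $w^*w = I_H$ for every frame $w$ of $\E$ over $\A$.
\end{theorem}

\begin{proof}
\noindent
[(i)$\Rightarrow$(ii)]:
We use the realisation \eqref{eq_real}.
By Theorem \ref{t_unital}, there are $w \in C_n(\E)$ and $v \in R_m(\E)$ such that $w$ is a frame for $\E$ over $\A$ and $v^*$ is a frame for $\E^*$ over $\B$.
In particular,
\begin{equation}\label{eq_gen}
\E = \sum_{i=1}^n \pi(\A) w_i = \sum_{k=1}^m v_k \sigma(\B).
\end{equation}
The complete isometry $j$ of Theorem \ref{t_unital} satisfies $j(x) = \sum_i j(x)j(w_i)^*j(w_i)$.
Applying the ternary morphism onto the ternary envelope gives $x = x w^*w$ for all $x \in \E$.
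Since $H = [\E^*K]$, we get $w^*w = I_H$.
The same argument for $\E^*$ gives $vv^* = I_K$.

Let $z \in R_m(\E)$ be any row with $zz^* = I_K$.
We claim that $z_k w_i^* \in \pi(\A)$ for all $k$ and $i$.
Write $W$ for the isometry $I_m \otimes w$, and fix $\eps > 0$.
Since $w$ is a frame, $z = \pi(a)W$ for some $a \in R_{mn}(\A)$ with $\|a\|^2 \leq 1 + \eps$.
Then $\pi(a) - zW^* = \pi(a)(I - WW^*)$, and
\[
0 \leq \pi(a)(I - WW^*)\pi(a)^* = \pi(aa^*) - zz^* \leq \eps I_K.
\]
Hence $\|\pi(a) - zW^*\| \leq \eps^{1/2}$.
The entries of $zW^*$ are the operators $z_kw_i^*$, and $\pi(\A)$ is closed, so the claim follows.

For a unitary $b \in \B$, the claim applies to the row $z = (v_k\sigma(b))_k$.
The unitaries span $\B$, so $v_k\sigma(\B)w_i^* \subseteq \pi(\A)$.
By \eqref{eq_gen}, $\E\E^* \subseteq \pi(\A)$.
Conversely, $\pi(a) = \sum_k (av_k)v_k^*$ for every $a \in \A$.
Thus $[\E\E^*] = \pi(\A)$, and in particular $\E\E^*\E \subseteq \E$.
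Exchanging the roles of $\E$ and $\E^*$ gives $[\E^*\E] = \sigma(\B)$.

\smallskip
\noindent
[(ii)$\Rightarrow$(i)]:
The unital C*-algebra $[\E^*\E]$ has an approximate identity of elements $x^*x$, with $x$ a finite column over $\E$.
One of them is invertible, and then $w = x(x^*x)^{-1/2}$ is a column over $\E$ with $w^*w = I_H$.
For $y \in M_m(\E)$ and $W = I_m \otimes w$ we have $y = (yW^*)W$.
The matrix $yW^*$ over $\pi(\A)$ lifts to a matrix over $\A$ of norm at most $\|y\|$.
So $w$ is a frame.
By symmetry $\E^*$ has a frame as well, and Theorem \ref{t_unital} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The C*-envelope}\label{s_env}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we split maximality of $\theta_{\phi,\psi}$ into one condition on $\phi$ and one on $\psi$.
Over the scalars the two maps can be chosen independently, and this gives rise to a free product.

\subsection{Maximal maps}

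The first notion below is an operator module analogue of the extremal extensions of dilation theory; see \cite{dk, dm}.

\begin{definition}
Let $\pi$ be a unital $*$-representation of $\A$ on $K$.
\begin{enumerate}
\item A c.c.\ module map $\phi \colon \E \to \B(H,K)$ is \emph{row-maximal} if every module map $\chi \colon \E \to \B(H',K)$ for which the row $[\phi \ \ \chi]$ is c.c.\ is zero.
\item The representation $\pi$ is \emph{$\E$-supported} if $K = [\phi(\E)H]$ for some c.c.\ module map $\phi$.
\item A u.c.p.\ map $\psi$ on $\cS$, whose restriction to $\A$ is an $\E$-supported representation, is \emph{$\E$-maximal} if it is a direct summand of every dilation with the same property.
\end{enumerate}
\end{definition}

Subrepresentations of $\E$-supported representations are $\E$-supported, as one sees by compressing $\phi$.

\begin{theorem}\label{t_max}
Let $(\phi,\psi)$ be a minimal covariant pair.
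Then $\theta_{\phi,\psi}$ is maximal if and only if $\phi$ is row-maximal and $\psi$ is $\E$-maximal.
Hence $\cenv(\Sigma(\E,\cS))$ is generated by the range of a sufficiently large direct sum of the maps arising from such pairs.
\end{theorem}

\begin{proof}
Let the pair act on $(H,K)$, and suppose that $\theta = \theta_{\phi,\psi}$ is maximal.
If $[\phi \ \ \chi]$ is a c.c.\ module map, then $\theta_{[\phi \ \chi],\psi}$ dilates $\theta$.
Thus $\chi(y)^*\phi(x) = 0$ for all $x,y \in \E$, and $\chi = 0$ by minimality.

Next let $\psi'$ be a u.c.p.\ dilation of $\psi$ on $K \oplus K'$ such that $\psi'|_\A$ is an $\E$-supported representation.
Since $\psi|_\A$ is multiplicative, $K$ reduces $\psi'|_\A$.
So there is a c.c.\ module map $\phi' \colon \E \to \B(H',K')$ with $K' = [\phi'(\E)H']$.
The map $\theta_{\phi \oplus \phi',\psi'}$ dilates $\theta$, and hence $\phi'(y)^* P_{K'} \psi'(s) \phi(x) = 0$ for all $x,y,s$.
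Therefore $K$ reduces $\psi'$.

Conversely, assume that $\phi$ is row-maximal and $\psi$ is $\E$-maximal.
By (S2), a c.c.p.\ dilation of $\theta$ is given by a minimal covariant pair $(\phi_1,\psi_1)$ on some $(H_1,K_1)$, with $H \subseteq H_1$.
For $\xi,\eta \in H$ we have
\[
\langle \psi_1(s)\phi_1(x)\xi, \phi_1(y)\eta \rangle = \langle \psi(s)\phi(x)\xi, \phi(y)\eta \rangle.
\]
Taking $s = 1$ shows that $\phi(x)\xi \mapsto \phi_1(x)\xi$ defines an isometry, through which we regard $K$ as a subspace of $K_1$.
Then $\phi_1(x)|_H = \phi(x)$, and $\psi_1$ dilates $\psi$.

By $\E$-maximality, $K$ reduces $\psi_1$.
So $P_K\phi_1$ is a c.c.\ module map of the form $[\phi \ \ \chi]$, and row-maximality gives $\chi = 0$.
Both $\phi_1$ and $\psi_1$ are thus block diagonal, and $H$ reduces $\theta_{\phi_1,\psi_1}$.
The last assertion follows from (S2) and Subsection \ref{ss_envelopes}.
\end{proof}

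\subsection{A free product formula}\label{ss_free}

In this subsection $\A = \bb C$ and $\E \neq 0$.
Fix a non-zero contractive functional $f$ on $\E$.
The map $f(\cdot)I_K$ shows that every unital representation of $\bb C$ is $\E$-supported, so $\E$-maximal means maximal.
If $\phi$ is row-maximal and $P$ is the projection onto $[\phi(\E)H]^\perp$, then the row $[\phi \ \ f(\cdot)P]$ is c.c., and so $P = 0$.
Thus minimality is automatic.
Direct sums of row-maximal maps are row-maximal, as is seen by compressing to each summand.

Choose a direct sum $\phi_\E$ of row-maximal maps so large that every polynomial in the operators $\phi(x)\phi(y)^*$ attains, at $\phi = \phi_\E$, the supremum of its norms over all row-maximal $\phi$.
Set
\[
\ell(x,y) = \phi_\E(x)\phi_\E(y)^*
\qand
\cl L_\E = \mathrm C^*(1, \ell(x,y) : x,y \in \E).
\]
Let $\F = \cl L_\E * \cenv(\cS)$ be the unital full free product.
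If $\phi \colon \E \to \B(H,K)$ is row-maximal and $\psi \colon \cS \to \B(K)$ is maximal, there is a unital $*$-representation $\rho_{\phi,\psi}$ of $\F$ with
\[
\rho_{\phi,\psi}(\ell(x,y)) = \phi(x)\phi(y)^* \qand \rho_{\phi,\psi}(s) = \psi(s).
\]

\begin{lemma}\label{l_norming}
The representations $\rho_{\phi,\psi}$ separate the points of $\F$.
\end{lemma}

\begin{proof}
We use D. Hadwin's form of Voiculescu's Theorem \cite[Theorem 3.14]{hadwin}: two unital representations of a C*-algebra are approximately unitarily equivalent if they assign the same rank, as a cardinal, to each element.

Let $\rho$ be a faithful unital representation of $\F$, and let $\rho_1$, $\rho_2$ be its restrictions to the two factors.
Let $\lambda_1$ be the identity representation of $\cl L_\E$, and let $\lambda_2$ be a faithful representation of $\cenv(\cS)$ that is maximal on $\cS$.
Take an infinite cardinal $\kappa$ that dominates the dimensions of $\rho$, $\lambda_1$ and $\lambda_2$, and realise the multiples $\lambda_1^{(\kappa)}$ and $\lambda_2^{(\kappa)}$ on one Hilbert space.

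Every non-zero element has rank $\kappa$ under both $\lambda_i^{(\kappa)}$ and $\rho_i \oplus \lambda_i^{(\kappa)}$.
Hence $\rho_i \oplus \lambda_i^{(\kappa)}$ is a point-norm limit of unitary conjugates $U_i \lambda_i^{(\kappa)}(\cdot) U_i^*$.
Each $\phi = U_1\phi_\E^{(\kappa)}(\cdot)$ is row-maximal, and each $\psi = U_2\lambda_2^{(\kappa)}(\cdot)U_2^*$ is maximal on $\cS$.
The corresponding $\rho_{\phi,\psi}$ converge in the point-norm topology to a representation that contains $\rho$.
\end{proof}

Let $\cl Z$ be the right Hilbert $\F$-module obtained from $\E^* \odot \F$ by separation and completion with respect to
\[
\langle x^* \otimes g, \, y^* \otimes h \rangle = g^* \ell(x,y) h.
\]
We write $\cl K(\cl Z)$ for its compact operators, and $|\zeta\rangle\langle\eta|$ for the operator $\zeta\langle\eta,\cdot\rangle$.

\begin{theorem}\label{t_env}
The assignment $y^* \otimes s \otimes x \mapsto |y^* \otimes s\rangle\langle x^* \otimes 1|$ extends to an injective $*$-homomorphism $\cenv(\E^* \os \cS \os \E) \to \cl K(\cl Z)$.
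\end{theorem}

\begin{proof}
The assignment respects adjoints.
It sends the product of the tensors $y_i^* \otimes s_i \otimes x_i$, $i = 1,\dots,r$, to $|y_1^* \otimes g\rangle\langle x_r^* \otimes 1|$, where
\begin{equation}\label{eq_word}
g = s_1 \ell(x_1,y_2) s_2 \cdots \ell(x_{r-1},y_r) s_r.
\end{equation}
If $\phi$ is row-maximal and $\psi$ is maximal, then $\theta_{\phi,\psi}$ sends the same product to $\phi(y_1)^*\rho_{\phi,\psi}(g)\phi(x_r)$.
After relabelling, a polynomial in elementary tensors without constant term is therefore sent to
\[
P = \sum_{i=1}^k |y_i^* \otimes g_i\rangle\langle x_i^* \otimes 1|
\qand
P_{\phi,\psi} = \sum_{i=1}^k \phi(y_i)^*\rho_{\phi,\psi}(g_i)\phi(x_i),
\]
respectively.
Put
\[
G = (\ell(y_i,y_j))_{i,j}^{1/2} \, \operatorname{diag}(g_1,\dots,g_k) \, (\ell(x_i,x_j))_{i,j}^{1/2} \in M_k(\F).
\]

For adjointable operators, the C*-identity gives $\|Y^*DX\| = \|(YY^*)^{1/2}D(XX^*)^{1/2}\|$.
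Apply this to the columns $X = (\langle x_i^* \otimes 1|)_i$ and $Y = (\langle y_i^* \otimes 1|)_i$, and then to the columns $X = (\phi(x_i))_i$ and $Y = (\phi(y_i))_i$.
We obtain $\|P\| = \|G\|$ and $\|P_{\phi,\psi}\| = \|\rho_{\phi,\psi}(G)\|$.
By Lemma \ref{l_norming}, $\|P\| = \sup \|P_{\phi,\psi}\|$.
By Theorem \ref{t_max}, this supremum is the norm of the polynomial in the C*-envelope.
\end{proof}

Recall from \cite{kw} that $\cmax(\cl V)$ is the unital C*-algebra generated by an operator system $\cl V$ to which every u.c.p.\ map on $\cl V$ extends as a $*$-representation.

\begin{corollary}\label{c_env}
Suppose that $\E \subseteq \B(H_0,K_0)$ is the closed span of the entries of the finite rows $v$ over $\E$ with $vv^* = I_{K_0}$.
Then $\cl L_\E \simeq \cmax([\E\E^*])$ via $\ell(x,y) \mapsto xy^*$, and
\[
\cenv(\E^* \os \cS \os \E) \simeq \cl K(\cl Z)
\]
is Morita equivalent to $\cmax([\E\E^*]) * \cenv(\cS)$.
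\end{corollary}

\begin{proof}
The space $\cl V = [\E\E^*]$ is an operator system.
For the first claim, we show that the relation
\begin{equation}\label{eq_kernel}
\phi(x)\phi(y)^* = \Phi(xy^*), \qquad x,y \in \E,
\end{equation}
matches the row-maximal maps $\phi$ with the u.c.p.\ maps $\Phi$ on $\cl V$.

Given $\Phi$, the Kolmogorov decomposition of the positive definite kernel $\Phi(xy^*)$ gives a linear map $\phi$ that satisfies \eqref{eq_kernel}.
Any such $\phi$ is c.c., and it maps each row $v$ as in the statement to a coisometry.
If $[\phi \ \ \chi]$ is c.c., then $\chi(v) = 0$ for all these rows, so $\chi = 0$.

Conversely, let $\phi$ be row-maximal.
View $\E$ and $\cl V$ in corners of $\B(K_0 \oplus H_0)$.
By \cite[Theorem 1.2.8]{blm}, $\phi(x) = W_2^*\rho(x)W_1$ for a $*$-representation $\rho$ of this algebra and contractions $W_1$, $W_2$.
For a state $\omega$ on $\cl V$, the formula
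\[
\Phi(t) = W_2^*\rho(t)W_2 + \omega(t)\big(I - W_2^*\rho(I_{K_0})W_2\big)
\]
defines a u.c.p.\ map.
Since $W_1W_1^* \leq I$, the kernel $\Phi(xy^*) - \phi(x)\phi(y)^*$ is positive definite, and so it equals $\chi(x)\chi(y)^*$ for a linear map $\chi$.
The row $[\phi \ \ \chi]$ satisfies \eqref{eq_kernel}, and is therefore c.c.
Thus $\chi = 0$, and $\phi$ itself satisfies \eqref{eq_kernel}.

Finally, $1 = \sum_k \ell(v_k,v_k)$ for any one of the rows $v$.
Hence $\cl Z$ is full, and the span of the words \eqref{eq_word} is closed under multiplication.
This span contains $\cS$ and all $\ell(x,y)$, so it is dense in $\F$.
The homomorphism of Theorem \ref{t_env} is therefore onto $\cl K(\cl Z)$.
\end{proof}

\begin{example}
A unital C*-algebra $\cl D$ is spanned by its unitaries, so $\cenv(\cl D^* \os \cl D)$ is Morita equivalent to $\cmax(\cl D)$.
For $\E = M_{m,n}$, the matrix units scaled by $n^{-1/2}$ form a coisometric row.
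Hence $\cenv(\E^* \os \cS \os \E)$ is Morita equivalent to $\cmax(M_m) * \cenv(\cS)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Morita equivalence}\label{s_morita}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now apply Section \ref{s_unital} to $\Delta$-equivalence.
We first describe all compatible pairs, and then prove that compatibility can be dispensed with.

\subsection{Compatible pairs}

The multiplier algebra $\AS$ is the C*-algebra of all $a \in \cenv(\cS)$ with $a\cS \subseteq \cS$ and $a^*\cS \subseteq \cS$; it is contained in $\cS$.
Following \cite{ekt1}, we write $\cS \sim_\Delta \T$ if there are unital realisations $\cS \subseteq \B(H)$ and $\T \subseteq \B(K)$, and a TRO $\M \subseteq \B(H,K)$, with $[\M^*\T\M] = \cS$ and $[\M\cS\M^*] = \T$.
The next definition is \cite[Definition 8.2.1]{ekt}.

\begin{definition}\label{d_comp}
Let $\E$ be an operator $\AT$-$\AS$-bimodule for which the two symmetrisations in \eqref{eq_ab} are operator systems.
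A pair of u.c.p.\ maps $(\alpha,\beta)$ as in \eqref{eq_ab} is \emph{compatible} if
\[
\alpha_1(y^*,x) := \alpha(y^* \otimes 1 \otimes x) \in \AS, \qquad
\beta_1(x,y^*) := \beta(x \otimes 1 \otimes y^*) \in \AT
\]
for all $x,y \in \E$, and
\begin{align}
\alpha(x_1^* \otimes \beta(x_2 \otimes s \otimes x_3^*) \otimes x_4) &= \alpha_1(x_1^*,x_2) \, s \, \alpha_1(x_3^*,x_4), \label{eq_c1} \\
\beta(x_1 \otimes \alpha(x_2^* \otimes t \otimes x_3) \otimes x_4^*) &= \beta_1(x_1,x_2^*) \, t \, \beta_1(x_3,x_4^*) \label{eq_c2}
\end{align}
for all $x_i \in \E$, $s \in \cS$ and $t \in \T$.
\end{definition}

\begin{proposition}\label{p_comp}
The two maps of a compatible pair are bimodule isomorphisms.
\end{proposition}

\begin{proof}
By Theorems \ref{t_unital} and \ref{t_rigid}, we may realise $\E$ as a TRO with $\pi(\AT) = [\E\E^*]$ and $\sigma(\AS) = [\E^*\E]$, and choose a frame $w \in C_n(\E)$ with $w^*w = I$.
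Since $\alpha$ is unital, $\sum_i \alpha_1(w_i^*,w_i) = 1$.
Taking $x_3 = x_4 = w_i$ in \eqref{eq_c1} and summing over $i$, we get
\[
\sum_i \alpha(y^* \otimes \beta(x \otimes s \otimes w_i^*) \otimes w_i) = \alpha_1(y^*,x)\, s.
\]
For $b \in \AS$, the left-hand side takes the same value at $(xb,1)$ as at $(x,b)$.
Hence $\alpha_1(y^*,xb) = \alpha_1(y^*,x)b$, and in particular
\begin{equation}\label{eq_b}
\sum_i \alpha_1(w_i^*, w_i b) = b, \qquad b \in \AS.
\end{equation}
So $\sigma$ is injective.

Since $y^* = \sum_i w_i^*(w_iy^*)$ and $w_iy^* \in \pi(\AT)$, the balancing relations give
\[
y^* \otimes 1 \otimes x = \sum_i w_i^* \otimes 1 \otimes w_i(y^*x).
\]
By \eqref{eq_b}, $\alpha_1(y^*,x) = \sigma^{-1}(y^*x)$.
By symmetry, $\pi$ is injective and $\beta_1(x,y^*) = \pi^{-1}(xy^*)$.

Define $\gamma \colon \cS \to \E^* \os^{\AT} \T \os^{\AT} \E$ by
\[
\gamma(s) = w^* \odot \beta(w \odot s \odot w^*) \odot w = \sum_{i,k} w_i^* \otimes \beta(w_i \otimes s \otimes w_k^*) \otimes w_k.
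\]
This is a composition of c.c.p.\ maps, and $\alpha(\gamma(s)) = s$ by \eqref{eq_c1}.
By \eqref{eq_c2},
\[
\gamma(\alpha(y^* \otimes t \otimes x)) = \sum_{i,k} w_i^* \otimes \pi^{-1}(w_iy^*) \, t \, \pi^{-1}(xw_k^*) \otimes w_k = y^* \otimes t \otimes x.
\]
Thus $\alpha$ is an isomorphism with inverse $\gamma$.

Equations \eqref{eq_c1} and \eqref{eq_b} give $\alpha(\gamma(s)b) = sb$ for $b \in \AS$.
So $\alpha$ is a right module map and, being selfadjoint, a bimodule map.
The argument for $\beta$ is symmetric.
\end{proof}

\subsection{The factorisation theorem}

The bimodule structures below are those of Corollary \ref{c_bimod}.

\begin{theorem}\label{t_morita}
For operator systems $\cS$ and $\T$, the following are equivalent:
\begin{enumerate}
\item $\cS \sim_\Delta \T$;
\item there is an operator $\AT$-$\AS$-bimodule $\E$ such that
\[
\E^* \os^{\AT} \T \os^{\AT} \E \simeq \cS
\qand
\E \os^{\AS} \cS \os^{\AS} \E^* \simeq \T
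\]
as bimodules over $\AS$ and $\AT$, respectively;
\item there are a unital C*-subalgebra $\A \subseteq \AT$, a unital C*-algebra $\B$ and an operator $\A$-$\B$-bimodule $\E$, faithful over $\A$, such that $\E^* \os^{\A} \T \os^{\A} \E \simeq \cS$ and $\E \os^{\B} \E^*$ is an operator system;
\item there is an operator $\AT$-$\AS$-bimodule $\E$ admitting a compatible pair.
\end{enumerate}
Every $\E$ as in \textup{(ii)} or \textup{(iv)} is a TRO, and the actions identify $\AT$ with $[\E\E^*]$ and $\AS$ with $[\E^*\E]$.
Every compatible pair consists of bimodule isomorphisms.
\end{theorem}

\begin{proof}
\noindent
[(i)$\Rightarrow$(iv)]:
This is contained in \cite[Theorem 8.2.2]{ekt}, where a compatible pair is constructed from a TRO that implements the equivalence.

\smallskip
\noindent
[(iv)$\Rightarrow$(ii)]:
By Proposition \ref{p_comp}, item (ii) holds with the same $\E$.

\smallskip
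\noindent
[(ii)$\Rightarrow$(iii)]:
Take $\A = \AT$ and $\B = \AS$.
Theorem \ref{t_unital}, applied to the left $\AS$-module $\E^*$, shows that $\E \os^{\B} \E^*$ is an operator system.
If $a \in \AT$ and $a\E = 0$, then $a$ annihilates $\E \os^{\AS} \cS \os^{\AS} \E^*$.
Hence $a\T = 0$, and so $a = 0$.
Thus $\E$ is faithful over $\AT$.
In the same way it is faithful over $\AS$, and so Theorems \ref{t_unital} and \ref{t_rigid} also yield the assertion that $\E$ is a TRO with left and right algebras $\AT$ and $\AS$.

\smallskip
\noindent
[(iii)$\Rightarrow$(i)]:
By Theorem \ref{t_unital}, $\E$ has a frame $w \in C_n(\E)$ over $\A$, and $\E^* \os^\A \E$ is an operator system.
Realise $\E$ as in Theorem \ref{t_rigid}, so that $w^*w = I$.
By faithfulness, $\pi \colon \A \to [\E\E^*]$ is a $*$-isomorphism.
Hence
\[
p = \pi^{-1}(ww^*) \in M_n(\A)
\]
is a projection.
For $a \in R_n(\A)$, we have $aw = 0$ if and only if $ap = 0$.
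So $\ker Q_w = R_n(\A)(1-p)$, and the support of $w$ is $p$.
By Theorem \ref{t_unital}, $\cS \simeq pM_n(\T)p$.

Represent $\cenv(\T)$ faithfully and unitally on a Hilbert space $L$, and consider the TRO
\[
\cl N = R_n(\A)p \subseteq \B(pL^n, L).
\]
Since $\pi(apb^*) = (aw)(bw)^*$ for $a,b \in R_n(\A)$, we have $[\cl N\cl N^*] = \pi^{-1}([\E\E^*]) = \A$.
Therefore
\[
[\cl N^*\T\cl N] = pM_n(\T)p
\qand
[\cl N \, pM_n(\T)p \, \cl N^*] = [\A\T\A] = \T,
\]
which shows that $\cS \sim_\Delta \T$.
\end{proof}

We end by showing that condition (ii) admits more pairs of maps than \cite[Theorem E]{ekt} does, and that the side conditions in (iii) are needed.

\begin{example}\label{e_sharp}
(a) Let $\cS = \T$ be the operator system of $2 \times 2$ Toeplitz matrices, so that $\AS = \bb C$ \cite[Example 7.2.10]{ekt}, and let $\E = \bb C$.
Both symmetrisations equal $\cS$.
Let $\alpha$ be conjugation by $\operatorname{diag}(1,-1)$, and let $\beta$ be the identity.
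These are isomorphisms as in (ii).
They are not compatible, because here \eqref{eq_c1} says that $\alpha \circ \beta$ is the identity.

(b) Let $\A = \T = \B(\ell^2)$, $\B = \cS = \bb C$ and $\E = \T p$, where $p$ is a rank one projection.
Then $\E$ is faithful, and $p$ is a frame with support $p$.
Hence $\E^* \os^\A \T \os^\A \E \simeq p\T p \simeq \cS$.
However, only the matrix algebras are $\Delta$-equivalent to $\bb C$.
So the condition on $\E \os^\B \E^*$ cannot be removed from (iii), and one isomorphism does not suffice in (ii).

(c) Let $\Omega = [0,\frac13] \cup [\frac23,1]$, $\A = \T = C([0,1])$ and $\B = \cS = \E = C(\Omega)$, with $\A$ acting by restriction.
The constant function $1$ is a frame on each side, and Theorem \ref{t_unital} gives
\[
\E^* \os^\A \T \os^\A \E \simeq \cS \simeq \E \os^\B \E^*.
\]
Function systems are $\Delta$-equivalent only if they are isomorphic \cite{ekt1}, so $\cS \not\sim_\Delta \T$.
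Thus faithfulness cannot be removed from (iii).
Since $[0,1]$ is also homeomorphic to a closed subset of $\Omega$, the same construction gives a second bimodule whose symmetrisation by $\cS$ is $\T$.
Hence the two isomorphisms in (ii) must come from one bimodule and its adjoint.
\end{example}

\end{document}
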